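\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainthm}{Theorem~\ref{thrm:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}

\numberwithin{equation}{section}

\begin{document}

\title[A simple group with at least exponential Dehn function]{A simple group of circle homeomorphisms with at least exponential Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zaremsky's theorem that the Dehn function of a finitely presented simple group can be at least exponential. The example is generated by Thompson's group $T$ and one more homeomorphism of the circle. The only theorems quoted in the proof are that Thompson's groups $F$ and $T$ are finitely presented and that $T$ is simple.
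\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The classical finitely presented infinite simple groups have small Dehn functions: quadratic for Thompson's group $T$ \cite{migliorini}, and at most polynomial for $V$ \cite{guba}. Zaremsky \cite{zaremsky} found the first examples with an exponential lower bound. They are commutator subgroups of R\"over--Nekrashevych groups, built from self-similar actions of Baumslag--Solitar groups that are arranged to be rational, persistent and weakly diagonal. The proof combines an analysis of the abelianization with Nekrashevych's simplicity theorem \cite{nekrashevych}, the finiteness and quasi-retraction theorems of Skipper, Witzel and Zaremsky \cite{swz}, and results of Alonso \cite{alonso} and Gersten \cite{gersten} on Dehn functions. Llosa Isenrich, Schesler and Wu \cite{lsw} extended this approach to all finitely generated linear groups over $\mathbb{Q}$. More recently, a proof of the Boone--Higman conjecture has been announced \cite{openai}. As explained in \cite{zaremsky}, that much deeper statement yields simple groups with far larger Dehn functions.

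\medskip

Here we obtain the exponential bound without any of these results. Let $H$ be the group of dyadic piecewise linear homeomorphisms of $[0,\infty)$ with finitely many pieces. We wrap the half-line around the circle so that the elements of $H$ that eventually have the form $x\mapsto 2^kx$ become the point stabilizer $F$ in $T$. Our example is
\[
G=\langle T,H\rangle.
\]
The germs of $H$ at infinity form the Baumslag--Solitar group $BS(1,2)$. Doubling normally generates this group, and so $G$ inherits simplicity from $T$. To present $G$, it is enough to amalgamate $T$ and $H$ and impose that certain elements with disjoint supports commute. Finally, taking germs maps $G$ to $BS(1,2)$, and a weighted count of edges shows that an explicit word of length $8n+10$ has area at least a constant times $2^n$.

\begin{mainthm}
There is a finitely presented simple group whose Dehn function is at least exponential. It can be chosen to be a group of homeomorphisms of the circle.
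\end{mainthm}

The first sentence is the main theorem of \cite{zaremsky}. The examples there contain every finite group, so they cannot act faithfully on the circle.

The construction owes much to earlier work. The group $G$ is a finite germ extension of $T$ in the sense of Belk, Hyde and Matucci \cite{bhm}. Its simplicity could be deduced from their results, and we prove it by the usual commutator trick (compare \cite{epstein}). Their main finiteness theorem \cite[Theorem~1.1]{bhm} requires the germs of $T$ to form a normal or finite index subgroup of the germs of $G$, which fails here. We use a direct rewriting argument in place of their germ complex, with a presentation resembling those of permutational wreath products \cite{cornulier}. Lodha \cite{lodha} had previously enlarged $T$, by a piecewise projective map, to a finitely presented simple group containing $BS(1,2)$. The group $H$ belongs to the family studied by Bieri and Strebel \cite{bieristrebel}, and the two lemmas we prove about it are known. Our map to $BS(1,2)$ is an analog of the quasi-retraction in \cite{swz}, and bounding area by a weighted count is a standard method (compare \cite{gersten}).

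\medskip

Section~\ref{sec:dehn} sets up Dehn functions and weights, and Section~\ref{sec:thompson} introduces $F$, $T$ and $H$. In Section~\ref{sec:example} we define $G$ and establish its three properties.

%-------------------------------------------------
\section{Dehn functions and weights}\label{sec:dehn}

Let $\langle S\mid R\rangle$ be a finite presentation of a group $\Gamma$. If a word $w$ represents the identity, then $\Area(w)$ is the least $N$ such that $w$ is freely equal to a product of $N$ conjugates of elements of $R^{\pm1}$. The \emph{Dehn function} $\delta_\Gamma(n)$ is the largest area of such a word of length at most $n$. It is \emph{at least exponential} if there is a constant $C$ with $2^n\le C\delta_\Gamma(Cn)+Cn$ for all $n\ge1$. This condition does not depend on the finite presentation; see \cite[Section~I.8A.4]{bh}.

The Cayley graph of $\Gamma$ has an edge from $g$ to $gs$ for each $g\in\Gamma$ and $s\in S^{\pm1}$.

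\begin{definition}[Weight]
A \emph{weight} assigns a real number to each oriented edge of the Cayley graph, in such a way that reversing an edge changes the sign. The weight of a path is the sum of the weights of its edges.
\end{definition}

\begin{lemma}\label{lem:weight}
Suppose that every loop labeled by an element of $R$ has weight at most $M$ in absolute value. Then every loop, with label $w$ say, has weight at most $M\Area(w)$ in absolute value.
\end{lemma}

\begin{proof}
Inserting or deleting a backtrack does not change the weight, so we may replace $w$ by a product of $\Area(w)$ words $ur^{\pm1}u^{-1}$ with $r\in R$. In each of these the contributions of $u$ and $u^{-1}$ cancel, and the remainder has absolute value at most $M$.
\end{proof}

%-------------------------------------------------
\section{Thompson's groups and the half-line}\label{sec:thompson}

All groups act on the left. Let $B\cong BS(1,2)$ be the group of affine maps $x\mapsto 2^kx+m$ with $k\in\Z$ and $m\in\Z[1/2]$. It is generated by
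\[
\alpha(x)\coloneqq 2x \quad\text{and}\quad \beta(x)\coloneqq x+1,
\]
which satisfy $\alpha\beta\alpha^{-1}=\beta^2$. Call a homeomorphism between intervals \emph{dyadic} if it consists of finitely many pieces, each given by an element of $B$, with breakpoints in $\Z[1/2]$. There is a dyadic homeomorphism between any two non-degenerate compact intervals with endpoints in $\Z[1/2]$: cut both into pieces whose lengths are powers of $2$, and bisect pieces until their numbers agree.

Thompson's group $F$ is the group of dyadic homeomorphisms of $[0,1]$, or equivalently of $[0,1)$. Thompson's group $T$ is the group of homeomorphisms of $S^1=\R/\Z$ whose lifts to $\R$ are dyadic on $[0,1]$. The stabilizer of $0$ in $T$ is $F$.

\begin{cit}\cite[Sections~3 and~5]{cfp}\label{cit:thompson}
The groups $F$ and $T$ are finitely presented, and $T$ is simple.
\end{cit}

Write $D\coloneqq\Z[1/2]/\Z$. An \emph{arc} will always mean a closed, positively oriented arc $[p,q]$ of $S^1$ with distinct endpoints $p,q\in D$, and we say that it \emph{ends} at $q$. Gluing four dyadic homeomorphisms together shows that $T$ is transitive on ordered pairs of disjoint arcs.

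\begin{definition}[The half-line group]
Let $H$ be the group of dyadic homeomorphisms of $[0,\infty)$. Let $\gamma\colon H\to B$ be the homomorphism that sends each element to its last piece.
\end{definition}

The elements
\[
a(x)\coloneqq 2x \quad\text{and}\quad b(x)\coloneqq\min\{2x,x+1\}
\]
of $H$ have images $\alpha$ and $\beta$, so $\gamma$ is surjective.

There are two natural copies of $F$ in $H$. For $u\in\{\alpha,\beta\}$, let $\phi_u\colon[0,\infty)\to[0,1)$ send the points $0,1,u(1),u^2(1),\dots$ to $0,\frac12,\frac34,\frac78,\dots$ and be affine in between.

\begin{lemma}\label{lem:charts}
For $u\in\{\alpha,\beta\}$, the map $h\mapsto\phi_uh\phi_u^{-1}$ is an isomorphism $\gamma^{-1}(\langle u\rangle)\to F$.
\end{lemma}

\begin{proof}
Let $h$ be any homeomorphism of $[0,\infty)$ and put $f=\phi_uh\phi_u^{-1}$. Since $\phi_u$ is dyadic on every compact subinterval of its domain, $h$ has this property if and only if $f$ does. On $[\frac12,1)$ the map $\phi_uu\phi_u^{-1}$ equals
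\[
\sigma(y)\coloneqq (y+1)/2,
\]
and $\sigma$ generates the stabilizer of $1$ in $B$. Hence $h$ agrees with a power of $u$ near $\infty$ if and only if $f$ agrees with an element of $B$ near $1$.
\end{proof}

\begin{lemma}\label{lem:H_fp}
The group $H$ is finitely presented.
\end{lemma}

\begin{proof}
Put $E=\gamma^{-1}(\langle\beta\rangle)\cong F$. We have $aEa^{-1}\le E$, so we can form the corresponding ascending HNN extension of $E$ with stable letter $a$. It is finitely presented, and each of its elements has the form $a^{-i}ea^j$ with $e\in E$ and $i,j\ge0$. It maps onto $H$, because $\langle E,a\rangle$ contains $\ker\gamma$ and surjects onto $B$. If $a^{-i}ea^j$ is trivial in $H$, then its last slope gives $i=j$, and so $e=1$. Thus the map is an isomorphism.
\end{proof}

%-------------------------------------------------
\section{The example}\label{sec:example}

Put $\phi\coloneqq\phi_\alpha$, and let $h\in H$ act on the circle as $\phi h\phi^{-1}$. This identifies $H$ with a group of homeomorphisms of $S^1$ that fix $0$ and preserve $D$. By Lemma~\ref{lem:charts}, we now have
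\[
F=\gamma^{-1}(\langle\alpha\rangle)\le H.
\]

\begin{definition}[The group $G$]
Let $G$ be the group of homeomorphisms of $S^1$ generated by $T$ and $H$.
\end{definition}

On an arc $[0,p]$, with $0<p<1$, any $h\in H$ is dyadic. Extending this restriction by a dyadic homeomorphism $[p,1]\to[h(p),1]$, we see that
\begin{equation}\label{eq:agree}
\text{on any arc $[0,p]$, each element of $H$ agrees with some element of $F$.}
\end{equation}

\subsection{Simplicity}

\begin{proposition}\label{prop:simple}
The group $G$ is simple.
\end{proposition}

\begin{proof}
Let $N$ be a normal subgroup containing some $g\ne1$. Away from finitely many points, $g$ agrees locally with elements of $T$: this holds for elements of $H$ by \eqref{eq:agree}, and it passes to products. We can therefore choose an arc $I$, disjoint from $g(I)$, on which $g$ agrees with some $t\in T$. Take $1\ne f\in T$ supported in $I$. Then $gfg^{-1}f^{-1}=tft^{-1}f^{-1}$ is a non-trivial element of $N\cap T$. Since $T$ is simple, $T\le N$.

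Now $\gamma(N\cap H)$ is a normal subgroup of $B$ containing $\alpha$. It also contains $\beta=\alpha\beta\alpha^{-1}\beta^{-1}$, so it equals $B$. As $\ker\gamma\le F\le N$, we get $H\le N$, and so $N=G$.
\end{proof}

\subsection{Finite presentability}

\begin{proposition}\label{prop:fp}
The group $G$ is finitely presented.
\end{proposition}

\begin{proof}
The amalgam $A=T*_FH$ is finitely presented by Citation~\ref{cit:thompson} and Lemma~\ref{lem:H_fp}, and it acts on $S^1$ through $G$. For $q\in D$ put $H_q=tHt^{-1}\le A$, where $t\in T$ satisfies $t(0)=q$. The choice of $t$ does not matter, since $F\le H$. The group $H_q$ acts faithfully, fixes $q$, and contains the stabilizer $T_q$ of $q$ in $T$.

For an arc $I$ ending at $q$, let $H_I$ consist of the elements of $H_q$ that fix every point outside $I$. Then $tH_It^{-1}=H_{t(I)}$ for all $t\in T$. Moreover, $H_I$ is finitely generated and
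\begin{equation}\label{eq:factor}
H_q=T_qH_I.
\end{equation}
To check these two claims we may assume $q=0$ and $I=[p,1]$. Then \eqref{eq:factor} restates \eqref{eq:agree}, and $H_I$ is the group of dyadic homeomorphisms of $[\phi^{-1}(p),\infty)$, a translated copy of $H$.

Let $\widetilde G$ be the quotient of $A$ by the relations
\[
[H_I,H_J]=1\quad\text{for all disjoint arcs $I$ and $J$.}
\]
By transitivity of $T$, it suffices to impose these for a single pair $(I,J)$, and only on finite generating sets of $H_I$ and $H_J$. Hence $\widetilde G$ is finitely presented. The relations hold in $G$, so we have a surjection $\widetilde G\to G$, which we will show is injective. The groups $T$ and $H_q$ act faithfully, so we may regard them as subgroups of $\widetilde G$.

A \emph{standard form} for $g\in\widetilde G$ is an expression
\[
g=th_1\cdots h_k \qquad (k\ge0,\ t\in T,\ h_i\in H_{I_i})
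\]
in which the arcs $I_1,\dots,I_k$ are pairwise disjoint. The $h_i$ commute, so they can be reordered. We can also shrink any $I_i$ to an arbitrary subarc with the same end: move $h_i$ next to $t$, factor it using \eqref{eq:factor} for the subarc, and absorb the first factor into $t$.

We claim that every element has a standard form. The identity has one, and if $g$ has one then so does each element of $Tg$. It remains to find one for $hg$, where $h\in H$. Put $q=g^{-1}(0)\in D$. In a standard form for $g$, shrink the arcs that do not end at $q$ until they avoid $q$. If no arc ends at $q$, add a short one that does, with trivial factor. After reordering, we have a standard form $g=th_1\cdots h_k$ in which $I_1$ ends at $q$. All the $h_i$ fix $q$, so $t(q)=0$ and therefore $t^{-1}ht\in H_q$. In the expression
\[
hg=t\,(t^{-1}ht\,h_1)\,h_2\cdots h_k,
\]
the factor in parentheses lies in $H_q=T_qH_{I_1}$. This gives a standard form for $hg$ and proves the claim.

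Finally, suppose that $g=th_1\cdots h_k$ is in standard form and acts trivially on $S^1$. Then $h_i$ acts as $t^{-1}$ on $I_i$ and as the identity elsewhere. Thus it acts as an element of $T_{q_i}$, where $q_i$ is the end of $I_i$. Since $H_{q_i}$ contains $T_{q_i}$ and acts faithfully, $h_i\in T_{q_i}$ in $\widetilde G$. Hence $g\in T$, and so $g=1$.
\end{proof}

\subsection{The lower bound}

Choose $d\in H$ such that, on the half-line, $d(x)=x$ for $x\le1$ and $d(x)=2x$ for $x\ge2$. Both $a$ and $d$ lie in $F$. Let $S$ consist of $b$ together with a finite generating set of $T$ that includes $a$ and $d$. The group $\langle F,b\rangle$ contains $\ker\gamma$ and surjects onto $B$, so it equals $H$. Thus $S$ generates $G$.

\begin{lemma}\label{lem:germ}
There are a function $\rho\colon G\to B$ extending $\gamma$ and a finite set $\Sigma\subseteq\langle\alpha\rangle\cup\{\beta^{\pm1}\}$ such that $\rho(gs)\in\rho(g)\Sigma$ for all $g\in G$ and $s\in S^{\pm1}$.
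\end{lemma}

\begin{proof}
For $q\in D$ let $r_q$ be the rotation by $q$. Given $g\in G$, the map $r_{g(q)}^{-1}gr_q$ fixes $0$, so via $\phi$ it is a homeomorphism of $[0,\infty)$. Let $c(g,q)$ be its germ at $\infty$, that is, its class modulo agreement for all large $x$. We view $B$ as a group of such germs. The definition gives
\begin{equation}\label{eq:chain}
c(gg',q)=c(g,g'(q))\,c(g',q),
\end{equation}
and $c(h,0)=\gamma(h)$ for $h\in H$. In particular $c(b,0)=\beta$.

For every other pair $(s,q)\in S\times D$, the map $s$ is affine on some arc ending at $q$, with slope $2^k$ say. Then $r_{s(q)}^{-1}sr_q$ equals $\sigma^{-k}$ just to the left of $1$, so $c(s,q)=\alpha^{-k}$. Only finitely many $k$ occur. This is clear for $s\in T$. For $s=b$, the inequalities $x\le b(x)\le2x$ show that $x$ and $b(x)$ lie in equal or consecutive members of the list $(0,1],(1,2],(2,4],(4,8],\dots$. The slopes of $\phi$ on these intervals are $\frac12,\frac14,\frac1{16},\frac1{64},\dots$, so all slopes of $\phi b\phi^{-1}$ lie between $\frac14$ and $2$.

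Thus $\Sigma=\{c(s,q)^{\pm1}\mid s\in S,\ q\in D\}$ is a finite subset of $\langle\alpha\rangle\cup\{\beta^{\pm1}\}$. By \eqref{eq:chain} it also contains every $c(s^{-1},q)$, and all values of $c$ lie in $B$. Define $\rho(g)=c(g,g^{-1}(0))$. This extends $\gamma$, and \eqref{eq:chain} gives $\rho(gs)=\rho(g)\,c(s,(gs)^{-1}(0))$.
\end{proof}

\begin{proposition}\label{prop:dehn}
The Dehn function of $G$ is at least exponential.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:fp}, $G$ has a finite presentation $\langle S\mid R\rangle$. Let $L$ bound the lengths of the relators. Write $\rho(g)$ as $x\mapsto\lambda(g)x+\mu(g)$, so that $\lambda(g)$ is a power of $2$. By Lemma~\ref{lem:germ} there is a constant $K\ge1$ such that, for every edge of the Cayley graph from $g$ to $g'$,
\[
\lambda(g')\le K\lambda(g)\quad\text{and}\quad \mu(g')-\mu(g)\in\{0,\pm\lambda(g)\}.
\]
Give this edge weight $\mu(g')-\mu(g)$ if $\mu(g)$ and $\mu(g')$ are both integers, and weight $0$ otherwise.

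Consider a loop of length at most $L$. If $\lambda\ge1$ at all its vertices, then $\mu$ changes by integers along the loop. So $\mu$ is an integer at all of the vertices or at none, and in both cases the loop has weight $0$. If instead $\lambda<1$ at some vertex, then $\lambda\le K^L$ at every vertex, and the weight is at most $LK^L$ in absolute value. Hence Lemma~\ref{lem:weight} applies with $M=LK^L$.

For $n\ge1$ define words
\[
b_n=a^{-n}ba^n,\qquad v_n=b^{-1}b_n^{-1}bb_n,\qquad w_n=v_ndv_n^{-1}d^{-1}.
\]
On the part $[1,\infty)$ of the half-line, $b$ and $b_n$ are the translations by $1$ and $2^{-n}$, so $v_n$ is the identity there. Since $d$ is the identity on $[0,1]$, it commutes with $v_n$. Thus $w_n$, which has length $8n+10$, represents the identity.

Put $m=2^{n-1}$ and follow the loop labeled $w_n$ from the vertex $a^{n-1}$, where $(\lambda,\mu)=(m,0)$. The loop stays in $H$, on which $\rho$ is the homomorphism $\gamma$. So the letters $a^{\pm1}$ and $d^{\pm1}$ replace $(\lambda,\mu)$ by $(2^{\pm1}\lambda,\mu)$, while $b^{\pm1}$ replaces it by $(\lambda,\mu\pm\lambda)$. Along $v_n$, the successive values of $\mu$ are
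\[
0,\quad -m,\quad -m-\tfrac12,\quad -\tfrac12,\quad 0.
\]
Only the first step joins two integers, so this part has weight $-m$. The letter $d$ then doubles $\lambda$, and along $v_n^{-1}$ the values are
\[
0,\quad -1,\quad -2m-1,\quad -2m,\quad 0.
\]
These are all integers, so this part has weight $0$. The whole loop therefore has weight $-m$, and Lemma~\ref{lem:weight} gives
\[
\delta_G(8n+10)\ge\Area(w_n)\ge 2^{n-1}/M. \qedhere
\]
\end{proof}

\begin{theorem}\label{thrm:main}
There is a finitely presented simple group whose Dehn function is at least exponential. It can be chosen to be a group of homeomorphisms of the circle.
\end{theorem}

\begin{proof}
The group $G$ has these properties, by Propositions~\ref{prop:simple}, \ref{prop:fp} and~\ref{prop:dehn}.
\end{proof}

\end{document}
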